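\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{mathpazo}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Homeo}{Homeo}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A Kazhdan group of circle homeomorphisms]{Duchesne's Kazhdan group of circle homeomorphisms:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

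\begin{abstract}
Duchesne proved that the kaleidoscopic group $\mathcal K(A_3)$, a totally disconnected Polish group, has Property (T) and is isomorphic to a closed non-elementary subgroup of $\Homeo^+(\bS^1)$. We give a short proof of both statements. The circle is the completion of a cyclic order read directly from the coloring of a dendrite. Property (T) comes from three orthogonal projections, which yield a Kazhdan set with two elements and constant $1/5$. No complex dynamics, oligomorphy or classification of unitary representations is needed.
\end{abstract}

\maketitle

\section{Introduction}

Higher rank lattices have very few actions on the circle. Witte \cite{Wit94} showed that every action of $\SL_n(\Z)$, $n\geq 3$, has finite image. Ghys \cite{Ghy99} found a finite orbit for every action of a lattice in a higher rank simple Lie group, and Deroin and Hurtado \cite{DH20} went from finite orbits to finite images. One may wonder how much of this is due to Kazhdan's Property (T). For discrete groups acting by $C^r$-diffeomorphisms with $r>3/2$, Property (T) alone forces a finite image, by a theorem of Navas \cite{Nav02}.

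Duchesne \cite{Duc20} discovered that closed subgroups of $\Homeo^+(\bS^1)$, for the topology of uniform convergence, behave differently, even totally disconnected ones. This note gives a simpler proof of his result.

\begin{definition}
A group of homeomorphisms of $\bS^1$ is \emph{non-elementary} if it leaves no Borel probability measure invariant.
\end{definition}

The group in question is the kaleidoscopic group $G=\mathcal K(A_3)$ of \cite{DMW19}. It consists of the homeomorphisms of the Wa\.zewski dendrite $D_3$ that respect a suitable cyclic ordering of the three branches around every branch point; see \S\ref{sec:dendrite}. It is an uncountable closed group of permutations of the countable set $\Br$ of branch points. In particular it is Polish and totally disconnected, and it has a faithful continuous unitary representation on $\ell^2(\Br)$.

\begin{theorem}[{\cite[Theorem 1.2]{Duc20}}]\label{thm:action}
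There is an isomorphism of topological groups from $G$ onto a closed non-elementary subgroup of $\Homeo^+(\bS^1)$. The resulting action is minimal.
\end{theorem}

Let $K$ be a subset of a topological group and let $\varepsilon>0$. Then $(K,\varepsilon)$ is a \emph{Kazhdan pair} if, in every continuous unitary representation $\pi$ without non-zero invariant vectors, every unit vector $v$ satisfies $\sup_{g\in K}\|\pi(g)v-v\|\geq\varepsilon$. \emph{Property (T)} is the existence of such a pair with $K$ compact. The next statement is a quantitative form of \cite[Proposition 1.5]{Duc20}.

\begin{theorem}\label{thm:T}
There are $s,t\in G$ such that $(\{s,t\},1/5)$ is a Kazhdan pair. In particular, $G$ has Property (T).
\end{theorem}

In \cite{Duc20}, the dendrite is identified with the Julia set of $z^2+i$, a coloring is built to fit the Carath\'eodory loop, and the action is lifted through this loop. Here we start from an arbitrary kaleidoscopic coloring. It orients each triple of end points, and one observation about four end points shows that this is a cyclic order. Its completion is the circle. The orientation cocycle is not new: it is of the kind constructed in \cite[\S9]{DMW19}, and Duchesne recovers it from his action. We go in the opposite direction, using the classical passage from cyclic orders to circle actions.

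Property (T) is obtained in \cite{Duc20} from the oligomorphy of $G$ \cite{DMW19} and a theorem of Evans and Tsankov \cite{ET16}. That theorem, which also provides a finite Kazhdan set, combines Tsankov's classification of unitary representations \cite{Tsa12} with the construction of a free subgroup acting freely. Ibarluc\'ia \cite{Iba21} gave a model-theoretic proof that avoids the classification and covers all Roelcke precompact Polish groups. We replace these results by Proposition~\ref{prop:criterion}, proved from scratch in half a page. It produces orthogonal projections $Q_0,Q_1,Q_2$ with sum $1$ such that $t$ permutes them cyclically while $s$ conjugates $Q_0$ to $Q_0+Q_1$. This leaves no room for an almost invariant vector.

\begin{remark}
The criterion borrows from known arguments. Subspaces fixed by small subgroups are the basic tool of \cite{Tsa12}, and a family of subspaces moved around by a finitely generated subgroup is central in \cite{Iba21}. Turning an almost invariant vector into an almost invariant measure that cannot exist is the method of Burger and Shalom for $\SL_2(\Z)\ltimes\Z^2$; see \cite[\S4.2]{BdlHV08}. One step is a variant of Mautner's lemma.
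\end{remark}

\begin{remark}
The paper \cite{Duc20} goes on to prove that $G$ has only one minimal continuous action on the circle up to conjugation, to rule out smoothing, and to compute the universal minimal flow. We neither use nor reprove these further results. By the first of them, our action is conjugate to the original one.
\end{remark}

\noindent\textbf{Organization of the note.} Section~\ref{sec:dendrite} defines $G$ and proves the one transitivity property that we need. Sections~\ref{sec:circle} and~\ref{sec:T} are independent of each other and prove Theorems~\ref{thm:action} and~\ref{thm:T} respectively.

\section{The dendrite and its kaleidoscopic group}\label{sec:dendrite}

\subsection{The Wa\.zewski dendrite}
A \emph{dendrite} is a locally connected metrizable continuum with no simple closed curve. We recall some standard vocabulary and facts; see \cite[Chapter 10]{Nad92} and \cite[\S2]{DMW19}.

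Two points $x,y$ are joined by a unique arc $[x,y]$, which lies in every connected set containing them. We put $(x,y)=[x,y]\setminus\{x,y\}$. The three arcs joining three points meet in a single point, their \emph{center}. A point $x$ is an \emph{end point}, a \emph{regular point} or a \emph{branch point} according to whether its complement has one, two or more components. In the last two cases these components are the \emph{branches around $x$}. Each of them is open, has boundary $\{x\}$, has connected complement and contains an end point. Two points $y,z\neq x$ lie in different branches around $x$ if and only if $x\in(y,z)$. A branch around a regular point will be called a \emph{half}.

The Wa\.zewski dendrite $D=D_3$ is the non-degenerate dendrite in which every non-degenerate arc contains a branch point and every branch point has exactly three branches. Let $E$ be its set of end points and $\Br$ its set of branch points. The set $\Br$ is countable, so branch points and regular points are both dense in every non-degenerate arc. It follows that every branch contains a half and several end points. Besides these basic facts, we use only the following description of homeomorphisms.

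\begin{fact}[{\cite[Proposition 2.4]{DM19}, \cite[Proposition 2.4]{DMW19}}]\label{fact}
Restriction to $\Br$ is an isomorphism of topological groups from $\Homeo(D)$, with uniform convergence, onto the group of permutations of $\Br$ preserving the relation $z\in(x,y)$, with pointwise convergence on the discrete set $\Br$.
\end{fact}

\subsection{Colorings}
A \emph{coloring} labels the three branches around each $z\in\Br$ bijectively by $\Z/3\Z$. For $x\neq z$, we write $c_z(x)$ for the color of the branch around $z$ containing $x$. The coloring is \emph{kaleidoscopic} if for all distinct $x,y\in\Br$ and all distinct colors $i,j$, some $z\in\Br\cap(x,y)$ satisfies $c_z(x)=i$ and $c_z(y)=j$. Fix such a coloring \cite[\S3]{DMW19}. By definition, $G=\mathcal K(A_3)$ is the group of all $g\in\Homeo(D)$ such that, for every $z\in\Br$, the permutation of colors
\[
c_z(x)\longmapsto c_{gz}(gx)
\]
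is a translation of $\Z/3\Z$. This permutation is determined by the images of four branch points, namely $z$ and one in each branch around $z$. So $G$ is closed in $\Sym(\Br)$, hence Polish.

Let $a\neq b$ be points of $D$ and let $z\in\Br\cap(a,b)$. The \emph{type} of $z$ is the pair $(c_z(a),c_z(b))$. Its \emph{side branch} is the branch around $z$ containing neither $a$ nor $b$. Since the coloring is kaleidoscopic, each of the six types is dense in $(a,b)$.

\subsection{Ladders}
Let $\xi\neq\eta$ be end points. A \emph{ladder} from $\xi$ to $\eta$ is a sequence $(p_n)_{n\in\Z}$ of regular points, strictly increasing along the arc from $\xi$ to $\eta$, that tends to $\xi$ as $n\to-\infty$ and to $\eta$ as $n\to+\infty$. The following lemma is a variant of \cite[Theorem 3.4]{DMW19}, whose method goes back to \cite{CD94}. We include a proof.

\begin{lemma}\label{lem:ladder}
Given two ladders $(p_n)$ and $(p'_n)$, there is $g\in G$ with $gp_n=p'_n$ for all $n$. In particular, $G$ is transitive on ordered pairs of distinct regular points, and on halves.
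\end{lemma}

\begin{proof}
By Cantor's back-and-forth argument, any two oriented open arcs admit a \emph{matching}, that is, an increasing type-preserving bijection between their sets of branch points. Enumerate $\Br$. At step $0$, match $(p_n,p_{n+1})$ with $(p'_n,p'_{n+1})$ for every $n$. This gives a matching between the two arcs carrying the ladders. At step $k+1$, consider each pair $z,z'$ matched at step $k$, with side branches $S,S'$. Choose end points $e\in S$ and $e'\in S'$ such that $(z,e)$ and $(z',e')$ contain the first branch point, in the enumeration, of $S$ and $S'$ respectively. Then match $(z,e)$ with $(z',e')$.

After each step, and on either side, the unmatched branch points are exactly those in the pairwise disjoint side branches of the points just matched. A branch point that is never matched would lie in a decreasing sequence of side branches. Their first branch points would be pairwise distinct and would all precede it in the enumeration, which is absurd. So the matchings define a permutation $g$ of $\Br$.

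Let $z$ be matched as a point of the arc $(a,b)$, where $b$ is an end point. The branch points in the branch around $z$ containing $b$ are those of $(z,b)$ and those in their side branches. By construction, $g$ maps this set onto the corresponding set for $gz$, and it does the same for the side branch of $z$. Hence it does so for the third branch as well. As $z$ and $gz$ have the same type, we get $c_{gz}(gx)=c_z(x)$ for all $x\in\Br\setminus\{z\}$. Now $z\in(x,y)$ means $c_z(x)\neq c_z(y)$, so $g$ extends to a homeomorphism by Fact~\ref{fact}. This homeomorphism preserves colors, so it lies in $G$. By density it maps $[p_n,p_{n+1}]$ onto $[p'_n,p'_{n+1}]$ for every $n$, hence $p_n$ to $p'_n$.

Finally, any two distinct regular points are the terms $p_0,p_1$ of a ladder, and a half is determined by its boundary point and one of its regular points.
\end{proof}

\section{The action on the circle}\label{sec:circle}

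\subsection{Construction of the action}
Three distinct end points $a,b,e$ lie in the three branches around their center $z\in\Br$. Put $o(a,b,e)=1$ if $(c_z(a),c_z(b),c_z(e))$ is a cyclic permutation of $(0,1,2)$, and $o(a,b,e)=-1$ otherwise. The function $o$ is alternating and $G$-invariant. It has two further properties.
\begin{enumerate}
\item[(O1)] \emph{If $B$ is a branch, $a\neq b$ are in $E\cap B$ and $e,f\in E\setminus B$, then $o(a,b,e)=o(a,b,f)$.}

Indeed, the center $z$ of $a,b,e$ lies in $[a,b]\subset B$. The connected set $D\setminus B$ avoids $z$, so $e$ and $f$ lie in the same branch around $z$.

\item[(O2)] \emph{If $a\neq b$ are in $E$, there is a branch $B$ around a branch point such that $o(a,e,b)=1$ for all $e\in E\cap B$.}

Indeed, take the side branch of a point of type $(0,2)$ in $(a,b)$.
\end{enumerate}

\begin{lemma}\label{lem:circle}
The set $E$ can be identified with a dense subset of $\bS^1$ in such a way that $o$ is the usual orientation of triples.
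\end{lemma}

\begin{proof}
We claim that for distinct $a,b,e,f\in E$,
\begin{equation}\label{eq:cocycle}
o(b,e,f)-o(a,e,f)+o(a,b,f)-o(a,b,e)=0.
\end{equation}
The four points span a tree with four leaves and no vertex of degree greater than $3$, that is, a letter H. A regular point on the crossbar separates two of them from the other two. The left side of \eqref{eq:cocycle} is alternating, so we may assume that $a,b$ lie in one half and $e,f$ in the opposite half. By (O1), the first two terms cancel and so do the last two.

Fix $\eta\in E$. For distinct $a,b\in E\setminus\{\eta\}$, write $a<b$ if $o(\eta,a,b)=1$. By \eqref{eq:cocycle},
\[
o(a,b,e)=o(\eta,a,b)+o(\eta,b,e)+o(\eta,e,a).
\]
If $a<b$ and $b<e$, this forces $a<e$ and $o(a,b,e)=1$. So $<$ is a linear order and $o$ is the associated cyclic order. Choose one end point in each branch around each branch point. By (O2), this countable set meets the interval between any two distinct elements of $E$. By Cantor's theorem, $(E\setminus\{\eta\},<)$ is therefore isomorphic to a dense subset of the real interval $(0,1)$. Send $\eta$ to $0\in\R/\Z=\bS^1$.
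\end{proof}

A permutation of a dense subset of $\bS^1$ that preserves the cyclic order extends uniquely to an element of $\Homeo^+(\bS^1)$. The action of $G$ on $E$ thus extends to a homomorphism
\[
\rho\colon G\to\Homeo^+(\bS^1).
\]

Let $B$ be a branch. By (O1), two points of $E\cap B$ never separate two points of $E\setminus B$ on the circle. So these sets are the traces on $E$ of two complementary non-degenerate intervals. Let $I_B$ be the interior of the first one. Then
\[
E\cap I_B\subset B\qquad\text{and}\qquad\rho(g)I_B=I_{gB}\quad(g\in G).
\]
By (O2), every non-empty open interval contains $\overline{I_B}$ for some branch $B$ around a branch point. Shrinking $B$, it also contains $\overline{I_B}$ for some half $B$.

\subsection{Proof of Theorem~\ref{thm:action}}

\begin{proof}[The map $\rho$ is continuous]
Given $\varepsilon>0$, cut the circle into finitely many intervals of length less than $\varepsilon$. Inside each of them choose some $\overline{I_B}$, with $B$ a branch around a branch point. The elements $g\in G$ preserving all these branches form an open subgroup, since $g$ preserves $B$ as soon as it fixes the boundary point of $B$ and one branch point in $B$. For such $g$, the homeomorphism $\rho(g)$ fixes the extremities of the chosen intervals $I_B$. It therefore moves every point by less than $2\varepsilon$.
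\end{proof}

\begin{proof}[The map $\rho$ is a closed embedding]
Let $z\in\Br$, let $B_0,B_1,B_2$ be the branches around $z$, and choose $a_i\in E\cap I_{B_i}$. If $\rho(g)$ is close enough to the identity, then $ga_i\in E\cap I_{B_i}\subset B_i$ for each $i$. In that case both triples $(a_0,a_1,a_2)$ and $(ga_0,ga_1,ga_2)$ have center $z$, so $gz=z$. By Fact~\ref{fact}, $\rho$ is injective and its inverse is continuous. Hence $\rho(G)$ is a Polish subgroup of the Polish group $\Homeo^+(\bS^1)$, and such a subgroup is always closed \cite[Proposition 2.2.1]{Gao09}.
\end{proof}

\begin{proof}[The action is minimal and non-elementary]
Let $I,I'$ be non-empty open intervals. Choose halves $B,B'$ with $\overline{I_B}\subset I$ and $I_{B'}\subset I'$. By Lemma~\ref{lem:ladder}, some $g\in G$ maps the half opposite to $B$ onto $B'$, and then
\[
\rho(g)(\bS^1\setminus I)\subset I'.
\]
Minimality follows. An invariant probability measure $\mu$ would satisfy $1-\mu(I)\leq\mu(I')$. This fails when $I=I'$ is an interval of measure less than $1/2$.
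\end{proof}

\section{Property (T)}\label{sec:T}

\subsection{A criterion}

\begin{proposition}\label{prop:criterion}
Let $H$ be a topological group, let $(U_n)_{n\in\Z}$ be an increasing sequence of subgroups with union $U$, and let $s,t\in H$. Assume that:
\begin{enumerate}
\item[(a)] every neighborhood $V$ of the identity contains some $U_n$;
\item[(b)] every neighborhood $V$ of the identity satisfies $H=UVU$;
\item[(c)] $tU_nt^{-1}=U_{n+1}$, $sU_{3n}s^{-1}=U_{3n}$ and $sU_{3n+1}s^{-1}=U_{3n+2}$ for all $n$.
\end{enumerate}
Then $(\{s,t\},1/5)$ is a Kazhdan pair for $H$.
\end{proposition}

\begin{proof}
Let $\pi$ be a continuous unitary representation without non-zero invariant vectors. The orthogonal projections $P_n$ onto the spaces of $U_n$-fixed vectors form a decreasing sequence.

As $n\to-\infty$, $P_n$ tends strongly to $1$. Indeed, given a vector $v$ and $\varepsilon>0$, by (a) some orbit $\pi(U_n)v$ lies in the closed $\varepsilon$-ball around $v$. The vector of least norm in the closed convex hull of this orbit is $U_n$-fixed and lies in the same ball.

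As $n\to+\infty$, $P_n$ tends strongly to the projection onto the $U$-fixed vectors, which is $0$. Indeed, let $v$ be $U$-fixed and let $g\in H$. By (b), we can write $g=u_1wu_2$ with $u_1,u_2\in U$ and $w$ arbitrarily close to the identity. Then $\|\pi(g)v-v\|=\|\pi(w)v-v\|$ is arbitrarily small. So $v$ is invariant, and $v=0$.

Consequently the operators
\[
Q_i=\sum_{n\equiv i\bmod 3}(P_n-P_{n+1}),\qquad i\in\Z/3\Z,
\]
are orthogonal projections with $Q_0+Q_1+Q_2=1$. By (c),
\begin{equation}\label{eq:paradox}
\pi(t)Q_i\pi(t)^{-1}=Q_{i+1},\qquad
\pi(s)Q_0\pi(s)^{-1}=\sum_{n\in\Z}(P_{3n}-P_{3n+2})=Q_0+Q_1.
\end{equation}

If $Q$ is an orthogonal projection and $v,v'$ are unit vectors, then $R=2Q-1$ has norm at most $1$, so
\[
|\langle Qv,v\rangle-\langle Qv',v'\rangle|=\tfrac12\,|\langle R(v-v'),v\rangle+\langle Rv',v-v'\rangle|\leq\|v-v'\|.
\]
Now let $v$ be a unit vector. Put $m_i=\langle Q_iv,v\rangle$ and $\delta=\max(\|\pi(s)v-v\|,\|\pi(t)v-v\|)$. Apply the inequality with $v'=\pi(s)^{-1}v$ and with $v'=\pi(t)^{-1}v$. By \eqref{eq:paradox}, we get $m_1\leq\delta$ and $|m_{i+1}-m_i|\leq\delta$. Hence
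\[
1=m_0+m_1+m_2\leq 2\delta+\delta+2\delta=5\delta.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:T}}
Fix a ladder $(p_n)$ from $\xi$ to $\eta$, and let $B_n$ be the half around $p_n$ containing $\xi$. These halves increase with $n$ and do not contain $\eta$. If $x\neq\xi,\eta$, the center of $\xi,x,\eta$ lies in $(\xi,\eta)$. So $x\in B_n$ for all large $n$, and $x\notin B_n$ for all sufficiently negative $n$. Put
\[
U_n=\{g\in G:\ g\text{ is the identity outside }B_n\},\qquad U=\bigcup_{n\in\Z}U_n.
\]
We check the three conditions of Proposition~\ref{prop:criterion}. By Fact~\ref{fact}, we may take for $V$ the pointwise stabilizer of a finite set $F\subset\Br$.

\begin{proof}[Condition (a)]
Some $B_n$ is disjoint from $F$, and then $U_n\subset V$.
\end{proof}

\begin{proof}[Condition (b)]
If $h\in G$ preserves a half $B$, let $h_B$ be the homeomorphism equal to $h$ on $B$ and to the identity elsewhere. It belongs to $G$, because it agrees with $h$ or with the identity near each branch point. We first prove the following claim.

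\smallskip
\noindent\emph{If $h\in G$ and $C$ is a half with $\eta\notin C\cup hC$, then $h$ agrees on $C$ with an element of $U$.}
\smallskip

Let $p$ be the boundary point of $C$, and choose $m$ with $p,hp\in B_m$. The connected set $D\setminus B_m$ contains $\eta$ and avoids $p$ and $hp$, so it is disjoint from $C$ and $hC$. Thus $C$ and $hC$ lie in $B_m$, and they are the halves around $p$ and $hp$ not containing $p_m$. By Lemma~\ref{lem:ladder}, there is $k\in G$ with $kp=hp$ and $kp_m=p_m$. Then $kC=hC$ and $kB_m=B_m$. The element $k_{B_m}\cdot(k^{-1}h)_C$ of $U_m$ agrees with $h$ on $C$, which proves the claim.

Now let $g\in G$ and choose $n$ with $F\subset B_n$. Some branch, and hence some half $C$, contains neither $\eta$ nor $g^{-1}\eta$. By transitivity on halves and the claim, there is $u_2\in U$ with $u_2B_n=C$. The element $gu_2$ maps $B_n$ onto $gC$, which does not contain $\eta$. By the claim again, $gu_2$ agrees on $B_n$ with some $u_1\in U$. So $u_1^{-1}gu_2\in V$, that is, $g\in UVU$.
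\end{proof}

\begin{proof}[Condition (c)]
By Lemma~\ref{lem:ladder}, there is $t\in G$ with $tp_n=p_{n+1}$ for all $n$, and there is $s\in G$ mapping the ladder $(\dots,p_0,p_1,p_3,p_4,\dots)$ term by term to the ladder $(\dots,p_0,p_2,p_3,p_5,\dots)$. Both fix $\xi$ by continuity. Hence $tB_n=B_{n+1}$, $sB_{3n}=B_{3n}$ and $sB_{3n+1}=B_{3n+2}$, which gives (c) and completes the proof of Theorem~\ref{thm:T}.
\end{proof}

\begin{remark}
The local group $A_3$ plays no role in this section. Fact~\ref{fact} holds for every Wa\.zewski dendrite $D_n$, $3\leq n\leq\infty$. So does Lemma~\ref{lem:ladder}: a point then has $n-2$ side branches, and one pairs them by color. Thus every kaleidoscopic group $\mathcal K(\Gamma)$, $\Gamma\leq\Sym(n)$, has a Kazhdan pair $(\{s,t\},1/5)$, whether or not $\Gamma$ is oligomorphic.
\end{remark}

\begin{thebibliography}{BdlHV08}

\bibitem[BdlHV08]{BdlHV08}
B.~Bekka, P.~de~la Harpe, and A.~Valette.
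\newblock {\em Kazhdan's property (T)}.
\newblock New Mathematical Monographs 11. Cambridge University Press, 2008.

\bibitem[CD94]{CD94}
W.~J. Charatonik and A.~Dilks.
\newblock On self-homeomorphic spaces.
\newblock {\em Topology Appl.}, 55(3):215--238, 1994.

\bibitem[DH20]{DH20}
B.~Deroin and S.~Hurtado.
\newblock Non left-orderability of lattices in higher rank semi-simple Lie groups.
\newblock arXiv:2008.10687, 2020.

\bibitem[DM19]{DM19}
B.~Duchesne and N.~Monod.
\newblock Structural properties of dendrite groups.
\newblock {\em Trans. Amer. Math. Soc.}, 371(3):1925--1949, 2019.

\bibitem[DMW19]{DMW19}
B.~Duchesne, N.~Monod, and P.~Wesolek.
\newblock Kaleidoscopic groups: permutation groups constructed from dendrite homeomorphisms.
\newblock {\em Fund. Math.}, 247(3):229--274, 2019.

\bibitem[Duc20]{Duc20}
B.~Duchesne.
\newblock A group with Property (T) acting on the circle.
\newblock arXiv:2011.12861, 2020. Published as \emph{A closed subgroup of the homeomorphism group of the circle with property (T)}. Statement numbers refer to the version of April 2021.

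\bibitem[ET16]{ET16}
D.~M. Evans and T.~Tsankov.
\newblock Free actions of free groups on countable structures and property (T).
\newblock {\em Fund. Math.}, 232(1):49--63, 2016.

\bibitem[Gao09]{Gao09}
S.~Gao.
\newblock {\em Invariant descriptive set theory}.
\newblock CRC Press, 2009.

\bibitem[Ghy99]{Ghy99}
\'E.~Ghys.
\newblock Actions de r\'eseaux sur le cercle.
\newblock {\em Invent. Math.}, 137(1):199--231, 1999.

\bibitem[Iba21]{Iba21}
T.~Ibarluc\'ia.
\newblock Infinite-dimensional Polish groups and Property (T).
\newblock {\em Invent. Math.}, 223:725--757, 2021.

\bibitem[Nad92]{Nad92}
S.~B. Nadler, Jr.
\newblock {\em Continuum theory. An introduction}.
\newblock Marcel Dekker, 1992.

\bibitem[Nav02]{Nav02}
A.~Navas.
\newblock Actions de groupes de Kazhdan sur le cercle.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 35(5):749--758, 2002.

\bibitem[Tsa12]{Tsa12}
T.~Tsankov.
\newblock Unitary representations of oligomorphic groups.
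\newblock {\em Geom. Funct. Anal.}, 22(2):528--555, 2012.

\bibitem[Wit94]{Wit94}
D.~Witte.
\newblock Arithmetic groups of higher $\mathbf{Q}$-rank cannot act on $1$-manifolds.
\newblock {\em Proc. Amer. Math. Soc.}, 122(2):333--340, 1994.

\end{thebibliography}
\end{document}
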